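\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\ve}{\varepsilon}
\newcommand{\no}[1]{{:}\,#1\,{:}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\Uq}{U_q(\widehat{sl}(N|1))}

\title{\Large\bf A SHORT PROOF OF THE SCREENING RELATIONS OF\\
QUANTUM SUPERALGEBRA $\Uq$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kojima's theorem that the screening currents of
$\Uq$, at level $k\neq -N+1$, commute with the superalgebra up to a total
difference and satisfy an elliptic exchange relation. We write the exponents
of all the bosonic operators through tensor products of a few vectors. The
contractions then factor into scalar products, and one recursion for the
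vectors accounts for every cancellation of poles. We also correct a constant
and the exchange relation in the printed statement.
\end{abstract}

\section{Introduction}

Screening currents are the basic tool for extracting intertwiners and
correlation functions from a bosonization. For quantum affine algebras at
arbitrary level they were found for $U_q(\widehat{sl}(2))$ in
\cite{Shiraishi,Matsuo}, for $U_q(\widehat{sl}(N))$ in \cite{AOS}, and for
$U_q(\widehat{sl}(2|1))$ in \cite{ZG}. Kojima bosonized $\Uq$ in \cite{K1},
obtained its screening currents in \cite{K}, and extended both results to
$U_q(\widehat{sl}(M|N))$ in \cite{K2}. The present paper gives a new proof of
the main theorem of \cite{K} (Theorem 4.2 there).

Each current is a sum of exponentials of bosons. The proof in \cite{K}, like
its model in \cite{AOS}, examines these exponentials pair by pair. It uses 28
commutator formulae and 16 specialization identities, and it needs the
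vanishing of all the remaining commutators. We avoid these lists by three
observations.
\begin{enumerate}
\item[(1)] Arrange the bosons $b^{r,l}$ in a matrix, and fill its diagonal
with fields that have no effect on commutation relations. The exponents become
tensor products of vectors, by formulae which are the same in the interior, at
the diagonal and in the fermionic column. Four identities for scalar products
then control all the contractions.
\item[(2)] Most exponentials come in pairs which differ only in a free
fermion. When each pair is kept together, only five families of commutators
are non-zero.
\item[(3)] In all the currents, consecutive exponents differ by the same
field $P_{j,i}$, attached to a $2\times2$ block of the matrix. This gives all
the cancellations.
\end{enumerate}
We use only Wick's theorem. No result of \cite{K1,K,K2} is needed, not even
the fact that the currents represent $\Uq$.

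Several ingredients come from earlier work. The pairing in (2) is the
$q$-difference form of the currents in \cite{Shiraishi,AOS}, and \cite{AOS}
already notes that the screening currents are reflected copies of the raising
currents. Closest to (1) and (3) is the work of Feigin, Jimbo and Mukhin
\cite{FJM1} on commuting actions of $U_q(\widehat{gl}(m))$ and
$U_q(\widehat{gl}(n))$ on a rectangular array of bosons. Recording
contractions by Laurent polynomials and cancelling poles between neighbouring
terms are standard for $qq$-characters \cite{FJM2}. Sums along paths also
occur in cluster realizations \cite{SS,BBF}. Our contribution is the uniform
tensor form of Kojima's currents and the proof based on it.

Section 2 fixes the notation. Section 3 presents the bosonization in tensor
form. Section 4 states the theorem, points out two corrections to its printed
version, and proves it. Appendix \ref{app} expands the tensor form and
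identifies it with the formulae of \cite{K}.

\section{Quantum affine superalgebra $\Uq$}

Fix $N\geq2$, a complex number $q$ with $0<|q|<1$, a value of $\log q$, and a
level $k\in\mathbf C$. We write
\[
\ve=q-q^{-1},\qquad [a]=\frac{q^a-q^{-a}}{\ve},\qquad \kappa=k+N-1,\qquad
\delta(z)=\sum_{m\in\mathbf Z}z^m .
\]
Let $\nu_1=\cdots=\nu_N=1$ and $\nu_{N+1}=-1$. The Cartan matrix of $sl(N|1)$
is
\[
A_{i,j}=(\nu_i+\nu_{i+1})\delta_{i,j}-\delta_{i,j+1}-\delta_{i+1,j}
\qquad(1\leq i,j\leq N).
\]
The Drinfeld generators $X^\pm_{i,m}$, $h_{i,m}$ of $\Uq$ \cite{Yamane} are
collected in the currents
\[
X_i^\pm(z)=\sum_{m\in\mathbf Z}X^\pm_{i,m}z^{-m-1},\qquad
\Psi_i^\pm(z)=q^{\pm h_{i,0}}
\exp\Bigl(\pm\ve\sum_{m>0}h_{i,\pm m}z^{\mp m}\Bigr).
\]
The currents $X_N^\pm(z)$ are odd and the others are even. The bracket
$[\ ,\ ]$ is the supercommutator.

\section{Bosonization of $\Uq$}

\subsection{Boson}

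A \emph{site} is a pair $(r,l)$ with $1\leq r\leq N$ and $r\leq l\leq N+1$.
It is \emph{even} if $l\leq N$ and \emph{odd} if $l=N+1$. The even sites
$(r,r)$ are called \emph{auxiliary}. We take bosons $a^i$ $(1\leq i\leq N)$, a
boson $b^{r,l}$ at each site, and a boson $c^{r,l}$ at each even site, with
\begin{align*}
[a^i_m,a^j_{-m}]&=\frac{[\kappa m][A_{i,j}m]}{m},&
[b^{r,l}_m,b^{r,l}_{-m}]&=-\nu_l\frac{[m]^2}{m},&
[c^{r,l}_m,c^{r,l}_{-m}]&=\frac{[m]^2}{m}\qquad(m\neq0),\\
[a^i_0,Q_a^j]&=\kappa A_{i,j},&
[b^{r,l}_0,Q_b^{r,l}]&=-\nu_l,&
[c^{r,l}_0,Q_c^{r,l}]&=1 .
\end{align*}
All other pairs commute, except that the operators $\exp(Q_b^{r,N+1})$ with
different $r$ anticommute. Inside a normal ordered product they stand with $r$
increasing from left to right, the order in which they are printed in
\cite{K}. Omitting the site, we put
\[
b(z)=-\sum_{m\neq0}\frac{b_m}{[m]}z^{-m}+Q_b+b_0\log z,\qquad
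b_\pm(z)=\pm\ve\sum_{m>0}b_{\pm m}z^{\mp m}\pm b_0\log q .
\]
The fields $c(z)$ and $a^i_\pm(z)$ are defined in the same way, and
$\sa_i^\pm(z)=a^i_\pm(q^{\pm\kappa/2}z)$. At an even site we have the free
fermions $\eta(z)=\no{e^{c(z)}}$ and $\xi(z)=\no{e^{-c(z)}}$. We put
\[
\zeta^{r,l}(z)=\xi^{r,l}(qz)-\xi^{r,l}(q^{-1}z)\quad(r<l\leq N),\qquad
\zeta^{r,r}(z)=\xi^{r,r}(qz)\quad(r\leq N),
\]
and $\eta^{r,N+1}=\zeta^{r,N+1}=1$ for $1\leq r\leq N+1$.

Let $t$ be the shift operator, $(t^af)(z)=f(q^az)$, and let
$\theta=t-t^{-1}$. The two halves
\[
L(z)=\sum_{m>0}\frac{b_{-m}}{[m]}z^m+Q_b+\frac{b_0}{2}\log z,\qquad
R(z)=-\sum_{m>0}\frac{b_m}{[m]}z^{-m}+\frac{b_0}{2}\log z
\]
of $b(z)$ satisfy
\begin{equation}\label{LR}
b=L+R,\qquad b_+=\theta R,\qquad b_-=-\theta L .
\end{equation}
Let $M$ be the free module with basis $e_1,\dots,e_{N+1}$ over the ring
spanned by the symbols $t^a$ $(a\in\mathbf C)$. It carries the bilinear form
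$(e_r,e_l)=\nu_r\delta_{r,l}$, and $M\otimes M$ carries the product form. A
bar denotes the substitution $t\mapsto t^{-1}$. For
$\lambda=\sum\lambda_{r,l}\,e_r\otimes e_l$ and
$\rho=\sum\rho_{r,l}\,e_r\otimes e_l$ we define
\[
B[\lambda,\rho](z)=\sum_{\text{sites }(r,l)}
\bigl(\lambda_{r,l}L^{r,l}+\rho_{r,l}R^{r,l}\bigr)(z).
\]
Entries which do not lie at a site are ignored.

\subsection{Bosonization of $\Uq$}

We use the following vectors of $M$:
\begin{align*}
\phi_i&=e_i-te_{i+1}\quad(i<N),& \phi_N&=e_N+e_{N+1},\\
\omega&=\textstyle\sum_{l=1}^{N+1}\omega_le_l,\quad
\omega_l=\theta t^{N-1-l}\quad(l\leq N),& \omega_{N+1}&=\omega_N,\\
u_l&=-t^{N-l}e_l\quad(l\leq N),& u_{N+1}&=e_{N+1},\\
v_l&=-t^{N-2-l}e_l+\textstyle\sum_{m>l}\omega_me_m\quad(l\leq N),&
v_{N+1}&=e_{N+1}.
\end{align*}
Put $C_{i,j}=(t^{A_{i,j}}-t^{-A_{i,j}})/\theta$. The definitions give
\begin{gather}
(\phi_i,\phi_j)=tC_{i,j},\qquad (\phi_i,\omega)=0,\label{cartan}\\
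u_{l+1}-u_l=t^{N-l}\bar\phi_l,\qquad v_{l+1}-v_l=t^{N-l-2}\phi_l
\qquad(1\leq l\leq N).\label{rec}
\end{gather}

\begin{dfn}\label{def:X}
For $1\leq r\leq i<l\leq N+1$ let
\begin{align*}
E_{i,r}(z)&=\no{\exp B\bigl[-t^{N-1}\bar u_r\otimes\phi_i,\
t^{N-1}(\bar\omega-\bar v_r)\otimes\bar\phi_i\bigr](z)}\
(\eta^{r,i}\zeta^{r,i+1})(q^{r-1}z),\\
V_{i,r}(z)&=\no{\exp\bigl(\sa_i^-+t^{-\kappa}
B\bigl[v_r\otimes\phi_i-\phi_i\otimes\omega,\
u_r\otimes\bar\phi_i\bigr]\bigr)(z)}\
(\eta^{r,i+1}\zeta^{r,i})(q^{-k-r}z),\\
H_{i,l}(z)&=\no{\exp\bigl(\sa_i^+-t^{\kappa}
B\bigl[\phi_i\otimes\bar u_l,\ \bar\phi_i\otimes\bar v_l\bigr]\bigr)(z)}\
(\eta^{i,l}\zeta^{i+1,l})(q^{k+l-1}z).
\end{align*}
Put $\widehat H_{i,l}=-H_{i,l}$ for $l\leq N$ and
$\widehat H_{i,N+1}(z)=q^\kappa\ve zH_{i,N+1}(z)$. The currents are
\begin{align*}
\ve zX_i^+(z)&=\sum_{r=1}^iE_{i,r}(z),&
\ve zX_i^-(z)&=\sum_{r=1}^iV_{i,r}(z)+\sum_{l=i+1}^{N+1}\widehat H_{i,l}(z)
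\qquad(i<N),\\
X_N^+(z)&=q^{N-2}\sum_{r=1}^NE_{N,r}(z),&
\ve zX_N^-(z)&=-\sum_{r=1}^Nq^{r+1-N}V_{N,r}(z)+qH_{N,N+1}(z),
\end{align*}
and, for $1\leq i\leq N$,
\begin{align*}
\log\Psi_i^+(q^{k/2}z)&=\bigl(\sa_i^++t^{\kappa}
B\bigl[0,\ \bar\omega\otimes\bar\phi_i-\bar\phi_i\otimes\bar\omega\bigr]\bigr)(z),\\
\log\Psi_i^-(q^{-k/2}z)&=\bigl(\sa_i^-+t^{-\kappa}
B\bigl[\omega\otimes\phi_i-\phi_i\otimes\omega,\ 0\bigr]\bigr)(z).
\end{align*}
\end{dfn}

We call $E_{i,r},V_{i,r},H_{i,l}$, and the operators $S_{j,l}$ below,
\emph{terms}. The last factor $(\eta\zeta)(x)$ of a term specifies its
\emph{$\eta$-site}, its \emph{$\zeta$-site} and its \emph{point} $x$.

The diagonal entries of these tensors show that auxiliary sites occur only in
$E_{i,i}$, $V_{i,i}$, $H_{i,i+1}$ and $S_{j,j+1}$, and only through a factor
$\exp(\pm(b+c)^{r,r})$. The modes of $(b+c)^{r,r}$, including $Q_b+Q_c$,
commute with each other and with the bosons $a^i$ and those of all other
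sites. They are therefore mere parameters, and an identity proved with them
remains true when they are set to zero. We keep them during the computation
and set them to zero in Theorem \ref{main}. The operators then become exactly
those of \cite{K}; see Appendix \ref{app}.

\section{Screening current}

\subsection{Screening current}

Let $\kappa\neq0$. As in \cite{K}, the definition presupposes
$[\kappa m]\neq0$ for $m\neq0$. Put
\[
\sigma_j(z)=\sum_{m\neq0}\frac{a^j_m}{[\kappa m]}q^{-\kappa|m|/2}z^{-m}
-\frac1\kappa(Q_a^j+a_0^j\log z),
\]
and let $\tau_j(z)$ be the same expression with $q^{\kappa|m|/2}$ in place of
$q^{-\kappa|m|/2}$. In \cite{K} these fields are written
$-(\frac1\kappa a^j)(z|\frac\kappa2)$ and
$-(\frac1\kappa a^j)(z|-\frac\kappa2)$. Comparing modes, we find
\begin{equation}\label{tau}
\sigma_j(q^{\pm\kappa}z)+\sa_j^\pm(z)=\tau_j(z).
\end{equation}
When $p=q^{2\kappa}$ satisfies $|p|<1$, we put
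$(z;p)_\infty=\prod_{m\geq0}(1-p^mz)$ and
\[
[s]_\kappa=q^{s^2/\kappa-s}\,
\frac{(q^{2s};p)_\infty(pq^{-2s};p)_\infty}{(p;p)_\infty^2}.
\]

\begin{dfn}\label{def:S}
For $1\leq j<l\leq N+1$ let
\[
S_{j,l}(w)=\no{\exp\bigl(\sigma_j+
B\bigl[\phi_j\otimes v_l,\ \bar\phi_j\otimes u_l\bigr]\bigr)(w)}\
(\eta^{j+1,l}\zeta^{j,l})(q^{N-1-l}w).
\]
Put $\widehat S_{j,l}=S_{j,l}$ for $l\leq N$ and
$\widehat S_{j,N+1}(w)=q\ve wS_{j,N+1}(w)$. The screening currents are
\[
\ve wS_j(w)=\sum_{l=j+1}^{N+1}\widehat S_{j,l}(w)\quad(j<N),\qquad
S_N(w)=-q^{-1}S_{N,N+1}(w).
\]
Only $S_N(w)$ is odd. We write $\widetilde S_j$, $\widetilde S_{j,l}$ for the
same operators with $\sigma_j$ omitted.
\end{dfn}

\begin{thm}\label{main}
For $1\leq i,j\leq N$ and $m\in\mathbf Z$ we have
\begin{align}
[h_{i,m},S_j(w)]&=0,\label{T1}\\
[X_i^+(z),S_j(w)]&=0,\label{T2}\\
[X_i^-(z),S_j(w)]&=\frac{\delta_{i,j}}{\ve zw}
\bigl(\delta(q^{\kappa}w/z)-\delta(q^{-\kappa}w/z)\bigr)\,
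\no{e^{\tau_j(z)}}.\label{T3}
\end{align}
If $|p|<1$, so that the theta function is defined, and $z_1/z_2=q^{2s}$, then
\begin{equation}\label{T4}
\Bigl[s-\frac{A_{i,j}}2\Bigr]_\kappa S_i(z_1)S_j(z_2)=
(-1)^{\delta_{i,N}\delta_{j,N}}
\Bigl[s+\frac{A_{i,j}}2\Bigr]_\kappa S_j(z_2)S_i(z_1)
\end{equation}
in the sense of analytic continuation of matrix elements.
\end{thm}

\noindent{\bf Remark.} This is Theorem 4.2 of \cite{K}, with two printed
formulae corrected.

(a) The right side of \eqref{T3} is printed there with one more factor
$\ve^{-1}$, through the definition of the $q$-difference operator. The
normalization \eqref{T3} is the one obtained in the proof in \cite{K}, and the
one stated in \cite{K2}.

(b) The exchange relation is printed as
$[s+\frac{A_{i,j}}2]_\kappa S_i(z_1)S_j(z_2)=
[-s+\frac{A_{i,j}}2]_\kappa S_j(z_1)S_i(z_2)$. This fails even with
$S_j(z_2)S_i(z_1)$ on the right: for $N\geq3$ it would make the commuting
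currents $S_1$ and $S_3$ anticommute. We compute the exchange factor below,
and the result is \eqref{T4}. Its rational part \eqref{SS} agrees with
\cite[(4.6)]{AOS}.

\subsection{Normal orderings}

Throughout this subsection $(i,j)\neq(N,N)$. The excluded case involves a
single free fermion and is treated at the start of Section \ref{sec:proof}.

\begin{lem}\label{lem:vec}
For $1\leq n\leq N$ and $1\leq l,m\leq N+1$,
\begin{align}
(\phi_n,v_l)&=(\bar\phi_n,u_l),\label{I1}\\
t(\omega,v_l)+\theta&=t(\omega,\bar u_l)+\theta=0,\label{I2}\\
t(v_l,v_m)+\theta&=t^{-1}(u_l,u_m),\label{I3}\\
t(\bar u_l,v_m)+\theta&=t^{-1}(\bar v_l,u_m).\label{I4}
\end{align}
\end{lem}

\noindent{\it Proof.} The identities are clear for $l=m=N+1$. By \eqref{rec},
both sides change by the same amount when $l$ or $m$ decreases by one. For
\eqref{I1} and \eqref{I2} this follows from \eqref{cartan}. For \eqref{I3} and
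\eqref{I4} it follows from \eqref{I1} and its conjugate. \hfill$\square$

\medskip
Let $X$ be one of $E_{i,r},V_{i,r},H_{i,m},\Psi_i^\pm(q^{\pm k/2}z)$. Let
$(U,U')$ be one of the pairs $(S_{j,l},X)$, $(X,S_{j,l})$,
$(\widetilde S_{i,l},\widetilde S_{j,m})$, with $b$-exponents
$B[\lambda,\rho]$ and $B[\lambda',\rho']$. We define
\[
\langle U,U'\rangle=-(\bar\rho,\lambda')+\chi\,t^{-\kappa}\theta C_{i,j},
\]
where $\chi=1$ if the $a$-exponents of $(U,U')$ are $(\sa_i^+,\sigma_j)$ or
$(\sigma_j,\sa_i^-)$, and $\chi=0$ otherwise. The sign $\simeq$ means equality
after analytic continuation.

\begin{lem}\label{lem:wick}
{\rm(i)} If $\langle U,U'\rangle=\sum\mu_nt^n$, then normal ordering the
non-zero modes of $a$ and $b$ in $U(w)U'(z)$ produces the factor
$\prod(1-q^nz/w)^{\mu_n}$.

{\rm(ii)} If $\langle U,U'\rangle-\overline{\langle U',U\rangle}=\sum\mu_nt^n$,
then
\[
U(w)U'(z)\simeq\prod(q^{-n/2}w-q^{n/2}z)^{\mu_n}\;U'(z)U(w).
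\]
\end{lem}

\noindent{\it Proof.} The tensors of a screening term vanish below the
diagonal, and an entry at $(N+1,N+1)$ occurs only for the index $N$. Hence
only sites contribute to $(\bar\rho,\lambda')$. Modulo $\theta$ we have
$t^{-1}\equiv t$, $\omega\equiv0$ and $v_l\equiv u_l$, so $\rho-\lambda$ is
divisible by $\theta$. By \eqref{LR}, $B[\lambda,\rho]$ is then an integer
combination of shifts of the fields $b$ and $b_+$.

Both claims are multiplicative in the exponents and compatible with shifts of
$w$ and $z$; note that $\sum\mu_n=0$ in (ii). So it suffices to look at the
basic contractions. With $A=A_{i,j}$, $\nu=\nu_l$ at the site $(r,l)$, and
$G=(1-q^{A-\kappa}z/w)/(1-q^{-A-\kappa}z/w)$, the factors in front of the
normal ordered products are as follows.
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|ccccc}
\text{exponents of }(U,U')&(b,b)&(c,c)&(b_+,b)&(\sa_i^+,\sigma_j)&(\sigma_j,\sa_i^-)\\ \hline
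U(w)U'(z)&(w-z)^{-\nu}&w-z&\bigl(\frac{w-qz}{qw-z}\bigr)^{\nu}&q^{-A}G&G\\
U'(z)U(w)&(z-w)^{-\nu}&z-w&1&1&q^{A}
\end{array}
\]
This gives (i). It also gives (ii), up to the signs from the first two
columns. At an even site, $Q_b$ and $Q_c$ have the same coefficient, so these
signs cancel. The odd sites, together with the anticommutation of their
operators $e^{Q_b}$, give $(-1)^{nn'}$. Here $n$ and $n'$ are the sums of the
coefficients of the odd $Q_b$ in $U$ and $U'$. One of them is zero, since
$(i,j)\neq(N,N)$. \hfill$\square$

\medskip
Put $d_{i,l}=(\phi_i,\bar u_l)$, so that $(\phi_i,v_l)=\bar d_{i,l}$ by
\eqref{I1}. The non-zero values are
\begin{equation}\label{d}
d_{i,i}=-t^{i-N},\qquad d_{i,i+1}=t^{i+2-N}\quad(i<N),\qquad d_{N,N+1}=-1 .
\end{equation}
Each pairing of tensors is a product of two scalar products. Using
\eqref{cartan}, we read off
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.35}
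\begin{array}{c|c|c}
X&\langle S_{j,l},X\rangle&\langle X,S_{j,l}\rangle\\ \hline
E_{i,r}&t^{N-1}d_{j,r}d_{i,l}&t^{1-N}\bar d_{j,r}\bar d_{i,l}\\
V_{i,r}&-t^{-\kappa}\bar d_{j,r}d_{i,l}
+t^{-\kappa}C_{i,j}\{t(\omega,\bar u_l)+\theta\}&-t^{\kappa}d_{j,r}\bar d_{i,l}\\
H_{i,m}&t^{\kappa+1}C_{i,j}(\bar u_l,\bar u_m)&
t^{-\kappa}C_{i,j}\{t(v_l,v_m)+\theta\}\\
\Psi_i^+&0&t^{-\kappa}C_{i,j}\{t(\omega,v_l)+\theta\}\\
\Psi_i^-&t^{-\kappa}C_{i,j}\{t(\omega,\bar u_l)+\theta\}&0
\end{array}
\end{equation}
The braces containing $\omega$ vanish by \eqref{I2}. With \eqref{I3}, we see
that the two entries of each row are conjugate. Lemma \ref{lem:wick}(ii)
therefore gives
\begin{equation}\label{local}
S_{j,l}(w)X(z)\simeq X(z)S_{j,l}(w)
\end{equation}
in all cases. So the two products are the two expansions of one function of
$z/w$, and their difference comes from its poles. A singular part
$O/(1-\gamma z/w)$ of $S_{j,l}(w)X(z)$ contributes $\delta(\gamma z/w)\,O$ to
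$[S_{j,l}(w),X(z)]$.

We say that two terms \emph{share} a site if it is the $\eta$-site or the
$\zeta$-site of each of them. Let $S*X$ be the normal ordered product of the
$a,b$-exponentials of $S(w)$ and $X(z)$, multiplied by their factors
$\eta,\zeta$ at the sites which are not shared. Put
\[
\gamma_E=q^{i+j+1-N},\qquad \gamma_V=q^{i-j-\kappa},\qquad
\gamma_l=q^{k+2l+1-N}\ \ (l\leq N),\qquad \gamma_{N+1}=q^\kappa .
\]

\begin{lem}\label{lem:poles}
A term of $S_j(w)$ commutes with a term of $X_i^\pm(z)$, except in the
following cases:
\begin{align}
[S_{j,i},E_{i,j}]&=-q\ve\,\delta(\gamma_Ez/w)\;S_{j,i}*E_{i,j}
&&(j<i),\label{C1}\\
[\widehat S_{j,i+1},E_{i,j+1}]&=q\ve\,\delta(\gamma_Ez/w)\;S_{j,i+1}*E_{i,j+1}
&&(j<i),\label{C2}\\
[S_{j,i},V_{i,j+1}]&=\ve\,\delta(\gamma_Vz/w)\;S_{j,i}*V_{i,j+1}
&&(j<i),\label{C3}\\
[\widehat S_{j,i+1},V_{i,j}]&=-q^{\delta_{i,N}}\ve\,\delta(\gamma_Vz/w)\;
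S_{j,i+1}*V_{i,j}&&(j\leq i),\label{C4}\\
[\widehat S_{i,l},\widehat H_{i,l}]&=
\ve\bigl(\delta(\gamma_lz/w)-\delta(\gamma_{l-1}z/w)\bigr)\;S_{i,l}*H_{i,l}
&&(j=i<l).\label{C5}
\end{align}
In \eqref{C5} the second delta function is omitted when $l=i+1$.
\end{lem}

\noindent{\it Proof.} Let $y$ and $x$ be the points of $S_{j,l}(w)$ and
$X(z)$. Normal ordering the $a,b$-exponentials in $S_{j,l}(w)X(z)$ gives a
scalar $gf$, and possibly a sign from the odd operators $e^{Q_b}$. The factor
$f$ comes from the non-zero modes, and is given by Lemma \ref{lem:wick}(i),
\eqref{d} and \eqref{table}. The factor $g$ comes from the $b_0$-dependence of
$S_{j,l}$, which is
\[
y^{\,b_0^{j+1,l}-b_0^{j,l}}\prod_{m>l}q^{\,b_0^{j,m}-b_0^{j+1,m}}
\quad(l\leq N),\qquad w^{\,b_0^{j,N+1}-b_0^{j+1,N+1}}\quad(l=N+1).
\]
The term $X$ changes $b_0$ by $-1$ at its $\eta$-site, by $1$ at its
$\zeta$-site, and by $0$ elsewhere. Substituting these numbers gives the
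monomial $g$. There are three possibilities.

\emph{No site is shared.} Then $f=1$ and no fermions contract, so there is no
pole.

\emph{The shared site has the same type in both terms.} This means
$(r,l)=(j+1,i)$ or $(j,i+1)$ for $E_{i,r}$, $(r,l)=(j,i)$ or $(j+1,i+1)$ for
$V_{i,r}$, and $|i-j|=1$ for $H_{i,l}$. If the site is odd, $f$ is a
polynomial. If it is even, $f=(1-x/y)^{-1}$. But $\eta(y)\eta(x)$ and
$\zeta(y)\zeta(x)$ are regular and antisymmetric, so they vanish at $x=y$.
Again there is no pole.

\emph{An $\eta$-site is shared with a $\zeta$-site.} These are the five listed
cases. Suppose first that $l\leq N$. Put $D=(y-qx)(y-q^{-1}x)$. Both
$\xi(y)\eta(x)$ and $\eta(y)\xi(x)$ have the contraction $1/(y-x)$. Hence, off
the diagonal, $\zeta(y)\eta(x)$ has the contraction $-\ve y/D$ and
$\eta(y)\zeta(x)$ has the contraction $\ve x/D$. We obtain
\[
\renewcommand{\arraystretch}{1.3}
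\begin{array}{c|c|c|c}
&gf&\text{fermion contraction}&\text{product}\\ \hline
\eqref{C1}&qy-x&-\ve y/D&-q\ve y/(y-qx)\\
\eqref{C2}&y-qx&\ve x/D&\ve x/(y-q^{-1}x)\\
\eqref{C3}&qy-x&\ve x/D&q\ve x/(y-qx)\\
\eqref{C4}&y-qx&-\ve y/D&-\ve y/(y-q^{-1}x)\\
\eqref{C5}&D&-\ve^2xy/D^2&\ve y/(y-q^{-1}x)-\ve y/(y-qx)
\end{array}
\]
In the last row two sites are shared, and the factor $D$ makes the terms with
a single contraction regular. The last column gives the stated formulae, since
$\widehat H_{i,l}=-H_{i,l}$. A shared site is auxiliary in \eqref{C3} for
$i=j+1$ and in \eqref{C5} for $l=i+1$. There $\ve x/D$ is replaced by
$1/(y-qx)$. This keeps the residue at $y=qx$, and in \eqref{C5} it removes the
other pole.

Finally let $l=N+1$, which can happen in \eqref{C2}, \eqref{C4} and
\eqref{C5}. No $c$-fields contract. Reordering the odd $e^{\pm Q_b}$ gives the
signs $+,-,-$, and the scalars $\pm gf$ are
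\[
\frac1{w-\gamma_Ez},\qquad\frac{-1}{w-\gamma_Vz},\qquad
\frac{-1}{(w-q^\kappa z)(w-q^{\kappa+2}z)} .
\]
Multiplying them by the coefficients $q\ve w$, $q\ve w$ and
$q^{\kappa+1}\ve^2zw$ gives the stated formulae. \hfill$\square$

\subsection{Proof}\label{sec:proof}

\noindent$\bullet$~The case $i=j=N$.\\
We have $S_N(w)=-q^{-1}\no{e^{\sigma_N(w)+b(w)}}$ with $b=b^{N,N+1}$. Since
$A_{N,N}=0$, only $b$ can contract. It is absent from $\Psi_N^\pm$. Among the
terms of $X_N^\pm$ it occurs only in $E_{N,N}$, $V_{N,N}$ and $H_{N,N+1}$, as
$b(q^{N-1}z)$, $-b(q^{-\kappa}z)$ and $-b(q^\kappa z)$ respectively. The other
terms anticommute with $S_N$, because each contains one other odd
$e^{\pm Q_b}$. The theorem now follows from \eqref{tau} and the
anticommutators
\[
\{\no{e^{b(x)}},\no{e^{b(w)}}\}=0,\qquad
\{\no{e^{-b(x)}},\no{e^{b(w)}}\}=w^{-1}\delta(w/x).
\]
From now on $(i,j)\neq(N,N)$.

\medskip
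\noindent$\bullet$~Proof of \eqref{T2} and \eqref{T3}.\\
Put $P_{j,i}=B[t^{-1}\phi_j\otimes\phi_i,\ t\bar\phi_j\otimes\bar\phi_i]$. By
\eqref{rec}, raising the second index of a term by one adds the following
field to its $a,b$-exponent:
\begin{equation}\label{P}
\begin{array}{c|c|c|c}
S_{j,l}(w)&E_{i,r}(z)&V_{i,r}(z)&H_{i,l}(z)\\ \hline
\rule{0pt}{11pt}P_{j,l}(q^{N-1-l}w)&-P_{r,i}(q^rz)&P_{r,i}(q^{-k-r}z)&
-P_{i,l}(q^{k+l}z)
\end{array}
\end{equation}
It follows that
\begin{align}
S_{j,i}*E_{i,j}&=S_{j,i+1}*E_{i,j+1}&&\text{at }w=\gamma_Ez\quad(j<i),\label{P1}\\
S_{j,i}*V_{i,j+1}&=S_{j,i+1}*V_{i,j}&&\text{at }w=\gamma_Vz\quad(j<i),\label{P2}\\
S_{i,l}*H_{i,l}&=S_{i,l+1}*H_{i,l+1}&&\text{at }w=\gamma_lz\quad(i<l\leq N).\label{P3}
\end{align}
Indeed, in each line the two fields $P$ have the same argument and cancel. The
remaining fermions are $\eta^{j+1,i}(q^jz)\zeta^{j,i+1}(q^{j-1}z)$ on both
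sides of \eqref{P1}, and
$\eta^{j+1,i+1}(q^{-k-j-1}z)\zeta^{j,i}(q^{-k-j}z)$ on both sides of
\eqref{P2}. There are none in \eqref{P3}.

By \eqref{P1}, the commutators \eqref{C1} and \eqref{C2} cancel. This proves
\eqref{T2}. By \eqref{P2}, the commutators \eqref{C3} and \eqref{C4} cancel
for $j<i$. Here, when $i=N$, the extra factor $q$ in \eqref{C4} matches the
ratio of the coefficients of $V_{N,j+1}$ and $V_{N,j}$ in $X_N^-$. For $j>i$
all terms commute. This proves \eqref{T3} for $i\neq j$.

Let $i=j<N$. By \eqref{P3}, the sum of \eqref{C5} over $l$ telescopes. Adding
\eqref{C4}, we get
\[
\ve zw\,[X_i^-(z),S_i(w)]=\delta(q^\kappa w/z)\;S_{i,i+1}*V_{i,i}
-\delta(q^{-\kappa}w/z)\;S_{i,N+1}*H_{i,N+1}.
\]
In the second product the $b$-exponents cancel at $w=q^\kappa z$. In the
first, at $w=q^{-\kappa}z$, they add up to
\[
t^{-\kappa}B\bigl[v_i\otimes\phi_i+\phi_i\otimes(v_{i+1}-\omega),\
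u_i\otimes\bar\phi_i+\bar\phi_i\otimes u_{i+1}\bigr](z).
\]
Both tensors are supported in rows $\geq i$ and columns $\leq i+1$, and both
have the entry $t^{N-1-i}-t^{N-1-i}=0$ at $(i,i+1)$. So only auxiliary $b$-
and $c$-fields remain, and these are set to zero. By \eqref{tau}, both
products equal $\no{e^{\tau_i(z)}}$. This proves \eqref{T3}.

\medskip
\noindent$\bullet$~Proof of \eqref{T1}.\\
The last two rows of \eqref{table} vanish, so by \eqref{local} $\Psi_i^\pm(z)$
commutes with $S_{j,l}(w)$. Since $h_{i,m}$ is linear in the bosons,
$[h_{i,m},S_{j,l}(w)]$ is a scalar multiple of $S_{j,l}(w)$, and the scalar is
an integer for $m=0$. As $|q|<1$, commutation with $\Psi_i^\pm(z)$ forces all
these scalars to vanish.

\medskip
\noindent$\bullet$~Proof of \eqref{T4}.\\
Write $A=A_{i,j}$ and $x=z_2/z_1=q^{-2s}$. By \eqref{cartan} and \eqref{I4},
\[
\langle\widetilde S_{i,l},\widetilde S_{j,m}\rangle-
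\overline{\langle\widetilde S_{j,m},\widetilde S_{i,l}\rangle}
=C_{i,j}\{t^{-1}(\bar v_l,u_m)-t(\bar u_l,v_m)\}=t^A-t^{-A}
\]
for all $l,m$. Lemma \ref{lem:wick}(ii) gives
\begin{equation}\label{SS}
\widetilde S_i(z_1)\widetilde S_j(z_2)\simeq
q^{-A}\frac{1-q^Ax}{1-q^{-A}x}\,\widetilde S_j(z_2)\widetilde S_i(z_1).
\end{equation}
The contraction of $\no{e^{\sigma_i(z_1)}}\ \no{e^{\sigma_j(z_2)}}$ is
\[
z_1^{A/\kappa}\exp\Bigl(\sum_{m>0}\frac{q^{Am}-q^{-Am}}{1-p^m}\frac{x^m}m\Bigr)
=z_1^{A/\kappa}\frac{(q^{-A}x;p)_\infty}{(q^Ax;p)_\infty}.
\]
Hence $S_i(z_1)S_j(z_2)$ is $S_j(z_2)S_i(z_1)$ multiplied by
\[
q^{-A}x^{-A/\kappa}\,
\frac{(q^A/x;p)_\infty(pq^{-A}x;p)_\infty}{(q^{-A}/x;p)_\infty(pq^Ax;p)_\infty}
=\frac{[s+A/2]_\kappa}{[s-A/2]_\kappa}.
\]
This proves \eqref{T4} and completes the proof of Theorem \ref{main}.
\hfill$\square$

\appendix
\section{Explicit formulae}\label{app}

This appendix translates Definitions \ref{def:X} and \ref{def:S} into the
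notation of \cite{K}. Fields with two equal upper indices are zero, and
$m'=\min(m,N)$. By \eqref{LR}, for either choice of sign,
\begin{align*}
\beta(x)&:=-(tL+t^{-1}R)(x)=b_\pm(x)-b(q^{\pm1}x),\\
\check\beta(x)&:=-(t^{-1}L+tR)(x)=-b_\mp(x)-b(q^{\pm1}x).
\end{align*}
Put
\[
T_{i,l}^\pm(z)=\sum_{m=l+1}^{N+1}
\bigl(b_\pm^{i,m}(q^{\pm(k+m')}z)-b_\pm^{i+1,m}(q^{\pm(k+m'-1)}z)\bigr).
\]
Let $x$ be the point of the term. Multiplying out the tensors gives the
following $b$-exponents.
\begin{align*}
E_{i,r}(z)\ (i<N):\quad&b^{r,i}(x)+\beta^{r,i+1}(x)
+\textstyle\sum_{m<r}\bigl(b_+^{m,i+1}(q^{m-1}z)-b_+^{m,i}(q^mz)\bigr),\\
E_{N,r}(z):\quad&b^{r,N}(x)+b^{r,N+1}(x)
-\textstyle\sum_{m<r}(b_+^{m,N}+b_+^{m,N+1})(q^mz),\\
V_{i,r}(z)\ (i<N):\quad&\check\beta^{r,i}(x)+b^{r,i+1}(x)+T^-_{i,i}(z)\\
&\quad+\textstyle\sum_{m=r+1}^i
\bigl(b_-^{m,i+1}(q^{1-k-m}z)-b_-^{m,i}(q^{-k-m}z)\bigr),\\
V_{N,r}(z)\ (r<N):\quad&\check\beta^{r,N}(x)+\check\beta^{r,N+1}(x)
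-\textstyle\sum_{m=r+1}^{N-1}(b_-^{m,N}+b_-^{m,N+1})(q^{-k-m}z),\\
V_{N,N}(z):\quad&-b^{N,N+1}(q^{-\kappa}z),\\
H_{i,l}(z)\ (l\leq N):\quad&b^{i,l}(x)+\beta^{i+1,l}(x)+T^+_{i,l-1}(z),\\
H_{i,N+1}(z):\quad&-(b^{i,N+1}+\beta^{i+1,N+1})(q^\kappa z),\\
S_{j,l}(z)\ (l\leq N):\quad&\check\beta^{j,l}(x)+b^{j+1,l}(x)
-T^-_{j,l}(q^\kappa z),\\
S_{j,N+1}(z):\quad&(b^{j,N+1}+\beta^{j+1,N+1})(z),\\
\Psi_i^\pm(q^{\pm k/2}z)\ (i<N):\quad&T^\pm_{i,i}(z)+\textstyle\sum_{m\leq i}
\bigl(b_\pm^{m,i+1}(q^{\pm(k+m-1)}z)-b_\pm^{m,i}(q^{\pm(k+m)}z)\bigr),\\
\Psi_N^\pm(q^{\pm k/2}z):\quad&
-\textstyle\sum_{m<N}(b_\pm^{m,N}+b_\pm^{m,N+1})(q^{\pm(k+m)}z).
\end{align*}
The last two lines give the explicit $h_{i,m}$ of \cite{K}. (The superscript
$i-1,l$ in the formula for $\Psi_i^\pm$ there should read $i+1,l$, as it does
in $h_{i,m}$.)

Now expand $\zeta(x)=\xi(qx)-\xi(q^{-1}x)$. Use the upper signs in $\beta$ and
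$\check\beta$ with $\xi(qx)$, and the lower signs with $\xi(q^{-1}x)$. In the
notation of \cite{K} we obtain
\begin{align*}
E_{i,r}&=X_i^{+(r,1)}-X_i^{+(r,2)}\quad(i<N),& E_{N,r}&=X_N^{+(r,0)},\\
V_{i,r}&=X_i^{-(r,1)}-X_i^{-(r,2)}\quad(r<i),&
V_{i,i}&=X_i^{-(i,1)},\qquad H_{i,i+1}=X_i^{-(i,2)},\\
H_{i,l}&=X_i^{-(l-1,1)}-X_i^{-(l-1,2)}\quad(i+2\leq l\leq N),&
H_{i,N+1}&=X_i^{-(N,0)}\quad(i<N),\\
S_{j,l}&=S_j^{(l,1)}-S_j^{(l,2)}\quad(l\leq N),& S_{j,N+1}&=S_j^{(N+1,0)}.
\end{align*}
Thus our currents $X_i^\pm$ and $S_j$ are those of \cite{K}.

\begin{thebibliography}{99}

\bibitem{K} T.~Kojima, Screenings and vertex operators of quantum superalgebra
$U_q(\widehat{sl}(N|1))$, arXiv:1201.4223.

\bibitem{K1} T.~Kojima, Free field realization of quantum affine superalgebra
$U_q(\widehat{sl}(N|1))$, arXiv:1105.5772.

\bibitem{K2} T.~Kojima, A bosonization of $U_q(\widehat{sl}(M|N))$,
arXiv:1701.03645.

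\bibitem{Shiraishi} J.~Shiraishi, Free boson representation of
$U_q(\widehat{sl}_2)$, Phys. Lett. A {\bf 171} (1992), 243--248.

\bibitem{Matsuo} A.~Matsuo, A $q$-deformation of Wakimoto modules, primary
fields and screening operators, Commun. Math. Phys. {\bf 160} (1994), 33--48.

\bibitem{AOS} H.~Awata, S.~Odake and J.~Shiraishi, Free boson realization of
$U_q(\widehat{sl}_N)$, Commun. Math. Phys. {\bf 162} (1994), 61--83,
arXiv:hep-th/9305146.

\bibitem{ZG} Y.-Z.~Zhang and M.~D.~Gould, $U_q[\widehat{sl(2|1)}]$ vertex
operators, screen currents and correlation functions at arbitrary level,
J. Math. Phys. {\bf 41} (2000).

\bibitem{FJM1} B.~Feigin, M.~Jimbo and E.~Mukhin, The
$(\mathfrak{gl}_m,\mathfrak{gl}_n)$ duality in the quantum toroidal setting,
arXiv:1801.08433.

\bibitem{FJM2} B.~Feigin, M.~Jimbo and E.~Mukhin, Combinatorics of vertex
operators and deformed $W$-algebra of type D$(2,1;\alpha)$, arXiv:2103.15247.

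\bibitem{SS} G.~Schrader and A.~Shapiro, A cluster realization of
$U_q(\mathfrak{sl}_n)$ from quantum character varieties, arXiv:1607.00271.

\bibitem{BBF} M.~Bershtein, J.-E.~Bourgine and E.~Fursman, Deformed W-algebras
and chiralized cluster seeds: subregular W-algebras and inverse quantum
Hamiltonian reduction, arXiv:2606.30032.

\bibitem{Yamane} H.~Yamane, On defining relations of affine Lie superalgebras
and affine quantized universal enveloping superalgebras, Publ. RIMS {\bf 35}
(1999), 321--390.

\end{thebibliography}

\end{document}
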